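\documentclass{amsart}
\usepackage{amssymb}

\title{Hilbert polynomials and chains in the Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\S{\mathfrak{S}}
\def\D{\mathfrak{D}}
\def\H{\mathfrak{H}}
\def\id{\mathit{id}}
\def\Fl{\mathit{Fl}}

\begin{document}

\begin{abstract}
Postnikov and Stanley studied the degrees of Schubert varieties as weighted
sums over saturated chains in the Bruhat order. We show that in type $A$ such
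chains compute the whole Hilbert polynomial. After constants are added to the
Chevalley multiplicities, the chain sums obey finite-difference formulas whose
leading terms are the differential and integral formulas of Postnikov and
Stanley. For every permutation, we obtain a subtraction-free chain formula for
the dimension of the Demazure module with any regular highest weight. This
proves a positivity conjecture of Alexandersson and Alhajjar up to a shift of
the weight by at most $\rho$. We also treat Richardson varieties and skew plane
partitions, and prove positivity in all Lie types after a shift by $c\rho$,
where $c$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

A Schubert variety $X_w$ in the flag manifold $\Fl_n$ carries a line bundle
$\L_\lambda$ for each weight $\lambda$. For dominant $\lambda$, its sections
form the dual of the Demazure module $V_{\lambda,w}$, and $\dim V_{\lambda,w}$
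is a polynomial in $\lambda$, the Hilbert polynomial of $X_w$. Postnikov and
Stanley~\cite{PS} investigated its leading homogeneous component $\D_w$. This is
the case $u=\id$ of a sum $\D_{u,w}$ over saturated chains from $u$ to $w$, in
which a step that exchanges positions $a<b$ has weight $\lambda_a-\lambda_b$.
Their two main formulas produce $\D_{u,w}$ from the Vandermonde product by
differentiation, and $\D_w$ from the constant $1$ by integration. The purpose of
this paper is to extend the chain formula and both of these formulas from the
leading component to the entire polynomial.

We give the same step the weight $\lambda_a-\lambda_b+1+2p$, where $p$ counts the
entries between positions $a$ and $b$ that are smaller than the two exchanged
entries. Call the resulting chain sum $\H_{u,w}$, and put $\H_w=\H_{\id,w}$.
We prove that, for every Bruhat interval in $S_n$,
$$
\H_{u,w}(\lambda)=\S_u(\Delta)\,\S_{w_\circ w}(\nabla)\cdot
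\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i},
$$
where $\Delta$ and $\nabla$ are the forward and backward difference operators
(Theorem~\ref{th:top}). There is also a formula for $\H_w$ as an iterated sum
(Theorem~\ref{th:bottom}). The top-degree parts of these two identities are
Theorems~6.2 and~6.5 of~\cite{PS} in type $A$.

Our main result, Theorem~\ref{th:main}, says that for every permutation $w$
$$
\dim V_{\lambda+\rho_w,\,w}=\sum_{v\leq w}N_{v,w}\,\H_v(\lambda),
$$
where the $N_{v,w}$ are nonnegative integers given by a subtraction-free
recursion. Here $\rho_w$ is the sum of the fundamental weights $\omega_k$ over the
positions $k$ that play the role of $1$ in a $312$-pattern of $w$. Since
$\rho-\rho_w$ is dominant, this is a positive formula for every ample line
bundle on every Schubert variety in $\Fl_n$. For $312$-avoiding $w$ it
becomes $\dim V_{\lambda,w}=\H_w(\lambda)$.

Alexandersson and Alhajjar~\cite{AA} conjectured that $\dim V_{\lambda,w}$ has
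nonnegative coefficients as a polynomial in the differences
$Y_k=\lambda_k-\lambda_{k+1}$. Earlier positivity results of this kind concern
particular polytopes. Fomin and Kirillov~\cite{FK} treated plane partitions of
straight shape, Ferroni, Morales, and Panova~\cite{FMP} those of skew shape, and
Jochemko and Menon~\cite{JM} the associated marked order polytopes, such as
Gelfand-Tsetlin polytopes. Our formula applies to all permutations. It shows
that $\dim V_{\lambda,w}$ always has nonnegative coefficients in
$Y_1-1,\dots,Y_{n-1}-1$, and it proves the conjecture itself when $\rho_w$ has at
most one summand. We have not been able to remove the shift in general, so the
full conjecture is not settled here.

The formula extends to Richardson varieties. As a special case we get a positive
rule for the coefficients whose nonnegativity was proved in~\cite{FMP}. A similar
statement holds for the dualizing sheaf of any subvariety with rational
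singularities. From it we deduce that there is a constant $c$, independent of the
semisimple group and of $w$, such that $\dim V_{\lambda+c\rho,w}$ has
nonnegative coefficients.

The closest earlier work is that of Gaetz and Gao~\cite{GG1,GG2}, which builds on
Hamaker, Pechenik, Speyer, and Weigandt~\cite{HPSW}. Up to symmetry, the
statistic $p$ and Lemma~\ref{lem:R} are due to Gaetz and Gao, as are the
evaluations of $\H_{w_\circ}(\lambda)$ and of $\H_w(0)$. What we add is the
evaluation for all intervals and all weights, and the connection with Hilbert
polynomials. Lemma~\ref{lem:phi} is a relative of Lascoux's theorem~\cite{La}
that Schubert polynomials expand positively in Grothendieck polynomials; see
also Weigandt~\cite{Wei}.

The paper is arranged as follows. Sections~\ref{sec:not} and~\ref{sec:schub} fix
notation and collect the classical facts that we use. In
Section~\ref{sec:chains}, we define the polynomials $\H_{u,w}$ and find their
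generating function. In Section~\ref{sec:expr}, we prove the two
finite-difference formulas. Section~\ref{sec:dem} contains the main theorem, and
Section~\ref{sec:pos} its consequences for positivity. In
Section~\ref{sec:rich}, we pass to Richardson varieties and plane partitions. In
Section~\ref{sec:other}, we consider other subvarieties and other Lie types.

\section{Notations}
\label{sec:not}

We write permutations $w=w_1\cdots w_n\in S_n$ in one-line notation. The
permutation $w\,t_{ab}$ is obtained from $w$ by exchanging the entries in
positions $a<b$, and $s_i=t_{i,i+1}$. Let $\ell(w)$ be the length of $w$, and let
$w_\circ$ be the longest permutation.

We have a {\it covering relation\/} $v\lessdot v\,t_{ab}$ in the Bruhat order when
$v_a<v_b$ and no $k$ with $a<k<b$ satisfies $v_a<v_k<v_b$. To such a relation we
attach the numbers
$$
p=\#\{k\mid a<k<b,\ v_k<v_a\},\qquad q=\#\{k\mid a<k<b,\ v_k>v_b\}.
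$$
Thus $p+q=b-a-1$.

A {\it weight\/} is a vector $\lambda\in\Z^n$, taken modulo $(1,\dots,1)$. Put
$Y_k=\lambda_k-\lambda_{k+1}$. The weight is {\it dominant\/} if all $Y_k\geq0$,
and {\it regular\/} dominant if all $Y_k\geq1$. Let $\omega_k=(1^k,0^{n-k})$ and
$\rho=\omega_1+\cdots+\omega_{n-1}=(n-1,\dots,1,0)$.

Let $\Fl_n=SL_n/B$. The {\it Schubert variety\/} $X_w=\overline{BwB/B}$ has
dimension $\ell(w)$. For dominant $\lambda$, the {\it Demazure module\/} is
$V_{\lambda,w}=H^0(X_w,\L_\lambda)^*$. We use the symbol $\dim V_{\lambda,w}$ also
for the polynomial in $\lambda$ that takes these values. Finally, $\chi$ denotes
the Euler characteristic of a coherent sheaf.

\section{Schubert calculus}
\label{sec:schub}

This section lists standard facts; see~\cite{Mac,So} for Schubert polynomials
and~\cite{BK} for Demazure's formula.
\smallskip

Let $\A=\Q[x_1,\dots,x_n]/\I_n$, where $\I_n$ is generated by the symmetric
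polynomials without constant term. The $x_i$ are nilpotent in $\A$, so power
series in them make sense. We write $f(0)$ for the constant term of $f\in\A$.
The Schubert polynomials $\S_w$, $w\in S_n$, form a basis of $\A$. Let $[\S_w]f$
be the coefficient of $\S_w$ in $f$.

The divided difference operators $A_if=(f-s_if)/(x_i-x_{i+1})$ act on $\A$. We
have $A_i\S_w=\S_{ws_i}$ if $ws_i<w$, and $A_i\S_w=0$ otherwise. With
$\langle f\rangle=[\S_{w_\circ}]f$, we have
\begin{equation}
[\S_w]f=\langle \S_{w_\circ w}\,f\rangle,\qquad
\Big\langle\prod_{i=1}^nf_i(x_i)\Big\rangle
=\det\big([x^{n-j}]f_i(x)\big)_{i,j=1}^n.
\label{eq:pairing}
\end{equation}
{\it Monk's rule\/} states that
\begin{equation}
(y_1x_1+\cdots+y_nx_n)\,\S_v=\sum_{v\lessdot vt_{ab}}(y_a-y_b)\,\S_{vt_{ab}}.
\label{eq:monk}
\end{equation}

Put $z_i=(1-x_i)^{-1}$ and $z^\lambda=z_1^{\lambda_1}\cdots z_n^{\lambda_n}\in\A$.
Since $z_1\cdots z_n=1$, the element $z^\lambda$ depends only on
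$Y_1,\dots,Y_{n-1}$, and it does so polynomially. Let
$$
L_k=z_1\cdots z_k=\sum_{m\geq0}h_m(x_1,\dots,x_k),\qquad L_0=1.
$$
Multiplication by $L_k$ commutes with $A_i$ for $i\neq k$. By the
{\it Pieri rule},
\begin{equation}
L_k\,\S_v\in\S_v+\sum_{v'>v}\Z_{\geq0}\,\S_{v'}.
\label{eq:pieri}
\end{equation}

In these variables the {\it Demazure operators\/} take the form
$$
T_if=\frac{z_if-z_{i+1}\,s_if}{z_i-z_{i+1}}=A_i\big((1-x_{i+1})f\big),
$$
because $x_i-x_{i+1}=(z_i-z_{i+1})/(z_iz_{i+1})$. Let $T_w=T_{i_1}\cdots T_{i_l}$
for a reduced decomposition $w=s_{i_1}\cdots s_{i_l}$. Setting $z_i=1$ in
Demazure's character formula gives
\begin{equation}
\dim V_{\lambda,w}=\chi(X_w,\L_\lambda)=(T_wz^\lambda)(0).
\label{eq:demazure}
\end{equation}

\section{Weighted chains}
\label{sec:chains}

Define the {\it multiplicity\/} of a covering relation by
\begin{equation}
m(v\lessdot v\,t_{ab})=\lambda_a-\lambda_b+1+2p=Y_a+\cdots+Y_{b-1}+1+2p.
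\label{eq:mult}
\end{equation}
For $u\leq w$ and $d=\ell(w)-\ell(u)$, let
$$
\H_{u,w}(\lambda)=\frac1{d!}\sum\ \prod_{j=1}^d m(u_{j-1}\lessdot u_j),
$$
where we sum over all chains $u=u_0\lessdot u_1\lessdot\cdots\lessdot u_d=w$.
Set $\H_{u,w}=0$ if $u\not\leq w$, and $\H_w=\H_{\id,w}$. These polynomials have
nonnegative coefficients in $Y_1,\dots,Y_{n-1}$. The leading homogeneous
component of $\H_{u,w}$ is the polynomial $\D_{u,w}$ of~\cite{PS}.

\begin{example}
In $S_3$, the only covering relation with $p\neq0$ is $213\lessdot312$. We get
\begin{align*}
\H_{231}&=\tfrac12\big((Y_1+1)(Y_2+1)+(Y_2+1)(Y_1+Y_2+1)\big),\\
\H_{312}&=\tfrac12\big((Y_2+1)(Y_1+1)+(Y_1+1)(Y_1+Y_2+3)\big).
\end{align*}
\end{example}

Consider the derivation $R=\sum_i x_i^2\,\partial/\partial x_i$. It sends power
sums to multiples of power sums, so it acts on $\A$. We include a proof of the
next lemma to fix conventions.

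\begin{lemma}[Gaetz and Gao~\cite{GG1,GG2}]
For $v\in S_n$, we have $R\,\S_v=\sum_{v\lessdot w}(p-q)\,\S_w$.
\label{lem:R}
\end{lemma}

\begin{proof}
Applying $R$ to the identity $f-s_if=(x_i-x_{i+1})A_if$, we obtain
$$
A_iR=(R+x_i+x_{i+1})A_i.
$$
Let $\ell(w)=\ell(v)+1$ and $r(v,w)=[\S_w]R\,\S_v$. We use induction on $\ell(w)$.
Choose $i$ with $w'=ws_i<w$. Then
$$
r(v,w)=[\S_{w'}]\,(R+x_i+x_{i+1})A_i\S_v.
$$

If $vs_i>v$, this is zero. By the lifting property of the Bruhat order, in this
case $w$ covers $v$ only if $w=vs_i$, and then $p=q=0$.

Suppose that $v'=vs_i<v$. By the lifting property, $v\lessdot w$ if and only if
$v'\lessdot w'$. If these relations fail, then $r(v,w)=0$ by induction
and~\eqref{eq:monk}. Otherwise write $w'=v't_{ab}$. Both $v'$ and $w'$ have an
ascent at $i$, so $(a,b)\neq(i,i+1)$. By~\eqref{eq:monk}, the difference
$r(v,w)-r(v',w')$ equals $1$ if $a\in\{i,i+1\}$, equals $-1$ if $b\in\{i,i+1\}$,
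and equals $0$ otherwise. We must check that $p-q$ changes by the same amount
when $v'\lessdot w'$ is replaced by $v\lessdot w$.

In the last case the entries between the exchanged ones stay the same. In the
other cases, let $e$ be the entry in position $i$ or $i+1$ that is not exchanged.
Because of the two ascents, $e$ is smaller than both exchanged entries if it is
in position $i$, and larger than both if it is in position $i+1$. Multiplication
by $s_i$ moves $e$ into or out of the segment between the exchanged entries.
Thus $p$ rises by one if $a=i+1$, $q$ drops by one if $a=i$, $p$ drops by one if
$b=i+1$, and $q$ rises by one if $b=i$. This is what we needed.
\end{proof}

\begin{theorem}
For every $u\in S_n$, the following identity holds in $\A$:
$$
z^{\lambda+\rho}\,\S_u(z_1-1,\dots,z_n-1)
=\sum_{w}\H_{u,w}(\lambda)\,\S_w(x_1,\dots,x_n).
$$
\label{th:gen}
\end{theorem}

\begin{proof}
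Put $y=\lambda+\rho$ and $M=y_1x_1+\cdots+y_nx_n+R$. For a covering relation
$v\lessdot v\,t_{ab}$, we have
$$
y_a-y_b+p-q=\lambda_a-\lambda_b+(1+p+q)+p-q=m(v\lessdot v\,t_{ab}).
$$
By~\eqref{eq:monk} and Lemma~\ref{lem:R},
$M\S_v=\sum_{v\lessdot w}m(v\lessdot w)\,\S_w$. So the right-hand side of the
theorem is $e^M\S_u$. On the other hand, let
$$
F_t=\prod_{i=1}^n(1-tx_i)^{-y_i}\cdot
\S_u\Big(\frac{x_1}{1-tx_1},\dots,\frac{x_n}{1-tx_n}\Big).
$$
The derivation $\partial/\partial t-R$ annihilates $x_i/(1-tx_i)$ and multiplies
$(1-tx_i)^{-y_i}$ by $y_ix_i$. Hence $\partial F_t/\partial t=MF_t$. Since
$F_0=\S_u$, we get $e^M\S_u=F_1$, which is the left-hand side.
\end{proof}

\section{Expressions for polynomials $\H_{u,w}$}
\label{sec:expr}

Here we derive the finite-difference forms of the two main formulas
of~\cite{PS}.
\smallskip

Let $\varepsilon_1,\dots,\varepsilon_n$ be the coordinate vectors. The operators
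$$
\Delta_ig(\lambda)=g(\lambda+\varepsilon_i)-g(\lambda),\qquad
\nabla_ig(\lambda)=g(\lambda)-g(\lambda-\varepsilon_i)
$$
on polynomials in $\lambda$ commute with one another.

\begin{theorem}
For any $u,w\in S_n$, we have
$$
\H_{u,w}(\lambda)=\S_u(\Delta_1,\dots,\Delta_n)\,
\S_{w_\circ w}(\nabla_1,\dots,\nabla_n)\cdot
\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i}.
$$
\label{th:top}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:gen} and~\eqref{eq:pairing},
\begin{equation}
\H_{u,w}(\lambda)=\big\langle z^{\lambda+\rho}\,\S_u(z-1)\,
\S_{w_\circ w}(x)\big\rangle.
\label{eq:H=pairing}
\end{equation}
Applying $\Delta_i$ to $z^{\lambda+\rho}$ multiplies it by $z_i-1$, and applying
$\nabla_i$ multiplies it by $1-z_i^{-1}=x_i$. It remains to compute
$\langle z^{y}\rangle$ for $y=\lambda+\rho$. By~\eqref{eq:pairing}, it is the
determinant of the matrix with entries $\binom{y_i+n-j-1}{n-j}$. Such an entry is
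a polynomial in $y_i$ with leading term $y_i^{n-j}/(n-j)!$. Column operations
reduce the determinant to Vandermonde's, and so
\begin{equation}
\langle z^{\lambda+\rho}\rangle=\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i}.
\label{eq:weyl}
\end{equation}
\end{proof}

\begin{theorem}
Let $\lambda$ be a weight with $Y_i\geq0$. For any $w\in S_n$, we have
$$
\sum_{t=0}^{Y_i}\H_w\big(\lambda-t\,\varepsilon_i+(t+1)\,\varepsilon_{i+1}\big)=
\begin{cases}
\H_{ws_i}(\lambda)&\text{if } ws_i>w,\\
0&\text{if } ws_i<w.
\end{cases}
$$
\label{th:bottom}
\end{theorem}

\begin{proof}
From $x_i-x_{i+1}=(z_i-z_{i+1})/(z_iz_{i+1})$ we find that
$$
A_iz^{\lambda+\rho}=\sum_{t=0}^{Y_i}z^{\lambda+\rho}\,z_i^{-t}z_{i+1}^{t+1}.
$$
Compare the coefficients of $\S_w$ on the two sides, using Theorem~\ref{th:gen}
with $u=\id$.
\end{proof}

We shall also need the constant terms.

\begin{lemma}[cf.~\cite{GG1}]
We have $\H_w(0)=\S_{w_\circ w}(1,\dots,1)$.
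\label{lem:zero}
\end{lemma}

\begin{proof}
Every monomial $x^a$ of a Schubert polynomial has $a_i\leq n-i$.
By~\eqref{eq:H=pairing}, it suffices to show that $\langle z^\rho x^a\rangle=1$
for such $a$. In $\A$ we have $z^\rho=\prod_i(1-x_i)^{i-1}$. So we need the
determinant of the coefficient matrix of the polynomials $x^{a_i}(1-x)^{i-1}$.
Put $g_j=x^{n-j}(1-x)^{j-1}$. Then
$$
x^{a_i}(1-x)^{i-1}=\sum_{j\geq i}\binom{n-i-a_i}{j-i}\,g_j.
$$
This transformation is unitriangular, and so is the matrix $([x^{n-j}]g_i)$.
\end{proof}

\section{Dimensions of Demazure modules}
\label{sec:dem}

For $w\in S_n$, let
$$
J(w)=\{k\mid w_k<w_j<w_i\text{ for some } i<k<j\},\qquad
\rho_w=\sum_{k\in J(w)}\omega_k.
$$
Thus $\rho_w=0$ exactly when $w$ is $312$-avoiding.

\begin{theorem}
For every $w\in S_n$, there are nonnegative integers $N_{v,w}$, with
$N_{w,w}=1$, such that
$$
\dim V_{\lambda+\rho_w,\,w}=\sum_{v\leq w}N_{v,w}\,\H_v(\lambda)
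$$
as polynomials in $\lambda$. They are the numbers $N_{v,w}=\varphi_w(\S_v)$
determined by Lemma~\ref{lem:phi} below.
\label{th:main}
\end{theorem}

Let $I(w)=\{1,\dots,n-1\}\setminus J(w)$. Define a linear function $\varphi_w$ on
$\A$ by
$$
\varphi_w(f)=\big(T_w(f\,z^{\rho_w-\rho})\big)(0)
=\Big(T_w\Big(f\prod_{k\in I(w)}L_k^{-1}\Big)\Big)(0).
$$
In particular, $\varphi_{\id}(f)=f(0)$.

\begin{lemma}
Let $w\neq\id$, and let $m$ be the largest number with $w_m\neq m$. Let $i<m$ be
the last position such that $w_i$ exceeds all of $w_{i+1},\dots,w_m$. Let $w'$
be obtained from $w$ by moving the entry $w_i$ to position $m$. Then
$\ell(w')<\ell(w)$ and
$$
\varphi_w(f)=\varphi_{w'}\Big(\prod_{k\in I(w'),\ i\leq k<m}L_k\cdot
A_{m-1}\cdots A_{i+1}A_i\,f\Big).
$$
\label{lem:phi}
\end{lemma}

\begin{proof}
The position $i$ exists, since the position of the entry $m$ has the stated
property. We have $w=w's_{m-1}\cdots s_i$ and $\ell(w)=\ell(w')+m-i$. We make
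three observations.
\begin{enumerate}
\item The position $i$ lies in $I(w)$. Indeed, the entries $w_{i+1},\dots,w_m$ are
smaller than $w_i$, and the later entries exceed all of $w_1,\dots,w_m$.
\item Every $k$ with $i<k<m$ lies in $J(w)$. Indeed, by the choice of $i$ there is
a $j$ with $k<j\leq m$ and $w_k<w_j$, and we have $w_j<w_i$.
\item For $k<i$, we have $k\in I(w)$ if and only if $k\in I(w')$. Indeed,
membership depends only on the first $k$ entries.
\end{enumerate}

Both $w$ and $w'$ lie in $S_m$. For $k\geq m$, the elements $L_k^{\pm1}$ commute
with $A_1,\dots,A_{m-1}$ and have constant term $1$. They may therefore be
inserted or omitted freely in $\varphi_w$ and $\varphi_{w'}$.

Since $1-x_{j+1}$ commutes with $A_i,\dots,A_{j-1}$, we have
$$
T_{m-1}\cdots T_i\,g=A_{m-1}\cdots A_i\big((1-x_{i+1})\cdots(1-x_m)\,g\big)
=A_{m-1}\cdots A_i\big(L_iL_m^{-1}g\big).
$$
Take $g=f\prod_{k\in I(w),\,k<m}L_k^{-1}$. By (1) and (2), the factor $L_i$
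cancels the only factor $L_k^{-1}$ of $g$ with $k\geq i$. The factors with $k<i$
commute with $A_i,\dots,A_{m-1}$. Hence
$$
\varphi_w(f)=\Big(T_{w'}\Big(\prod_{k\in I(w),\ k<i}L_k^{-1}\cdot
A_{m-1}\cdots A_if\Big)\Big)(0).
$$
By (3), this is the required expression.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By~\eqref{eq:demazure} and Theorem~\ref{th:gen},
$$
\dim V_{\lambda+\rho_w,\,w}=\varphi_w(z^{\lambda+\rho})
=\sum_v\varphi_w(\S_v)\,\H_v(\lambda).
$$
We check the properties of $N_{v,w}=\varphi_w(\S_v)$ by induction on $\ell(w)$.
They are clear for $w=\id$. Otherwise apply Lemma~\ref{lem:phi}.

The element $A_{m-1}\cdots A_i\S_v$ is either zero or equal to $\S_{v'}$, where
$v=v's_{m-1}\cdots s_i$ and $\ell(v)=\ell(v')+m-i$. In the second
case,~\eqref{eq:pieri} shows that $N_{v,w}$ is $N_{v',w'}$ plus a nonnegative
integer combination of the $N_{v'',w'}$ with $v''>v'$. Thus $N_{v,w}$ is a
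nonnegative integer. If it is nonzero, then $v'\leq w'$, and so $v\leq w$ by the
subword property. If $v=w$, then $v'=w'$ and $N_{w,w}=N_{w',w'}=1$.
\end{proof}

\begin{corollary}
The identity $\dim V_{\lambda,w}=\H_w(\lambda)$ holds for all $\lambda$ if and only
if $w$ is $312$-avoiding. For such $w$, we have $N_{v,w}=0$ for all $v\neq w$.
\label{cor:312}
\end{corollary}

\begin{proof}
If $w$ is $312$-avoiding, then Theorem~\ref{th:main} at $\lambda=0$ reads
$1=\sum_vN_{v,w}\H_v(0)$. Each $\H_v(0)$ is a positive integer by
Lemma~\ref{lem:zero}, so only the term $v=w$ is present. Conversely, the identity
forces $\S_{w_\circ w}(1,\dots,1)=1$. Then $\S_{w_\circ w}$ is a monomial, which
happens only when $w_\circ w$ is $132$-avoiding.
\end{proof}

\begin{example}
For $w=4231$, we have $J(w)=\{2\}$. Lemma~\ref{lem:phi} gives
$$
\varphi_{4231}(f)=\varphi_{4213}(A_3f)
=\varphi_{2134}(L_1L_2L_3\cdot A_3A_2A_1A_3f),
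$$
and $\varphi_{2134}(g)=[\S_{2134}]g$. Therefore
$$
\dim V_{\lambda+\omega_2,\,4231}=\H_{4231}(\lambda)+\H_{4132}(\lambda).
$$
At $\lambda=0$ this says that $5=2+3$.
\end{example}

\section{Nonnegativity of coefficients}
\label{sec:pos}

Every multiplicity~\eqref{eq:mult} has constant term at least $1$. This allows us
to give back a part of the shift in Theorem~\ref{th:main}.

\begin{corollary}
Let $w\in S_n$. Let $K\subseteq J(w)$ be a set such that
$$
\#\,(K\cap\{a,\dots,b-1\})\leq1+2p
$$
for every covering relation $v\lessdot v\,t_{ab}$ in the interval $[\id,w]$.
For instance, $K$ can be any subset with at most one element. Then
$\dim V_{\lambda,w}$ has nonnegative coefficients as a polynomial in the variables
$$
Y_k-1\ \text{ for } k\in J(w)\setminus K,\qquad Y_k\ \text{ for all other } k.
$$
In particular, $\dim V_{\lambda+\rho,w}$ has nonnegative coefficients in
$Y_1,\dots,Y_{n-1}$ for every $w$. The same holds for $\dim V_{\lambda,w}$ if
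$J(w)$ has at most one element.
\label{cor:pos}
\end{corollary}

\begin{proof}
Replace $\lambda$ by $\lambda-\sum_{k\in K}\omega_k$ in Theorem~\ref{th:main}. This
lowers the multiplicity~\eqref{eq:mult} by $\#\,(K\cap\{a,\dots,b-1\})$, so its
constant term stays nonnegative. The remaining claims follow because
substituting $Y_k+1$ for $Y_k$ preserves nonnegativity of coefficients.
\end{proof}

\begin{remark}
The conjecture of~\cite{AA} asserts that no shift is ever needed. For a general
$w$, the set $K=J(w)$ violates the hypothesis of Corollary~\ref{cor:pos}. Some
multiplicities then have negative constant terms, and our argument does not
control the resulting cancellations.
\end{remark}

\section{Richardson varieties and plane partitions}
\label{sec:rich}

We now interpret the polynomials $\H_{u,w}$ with $u\neq\id$.
\smallskip

The map $[\L_\lambda]\mapsto z^\lambda$ identifies the rational Grothendieck ring
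of $\Fl_n$ with $\A$. The elements $z^\lambda$ with $\lambda$ dominant span $\A$.
So Weyl's dimension formula,~\eqref{eq:weyl}, and~\eqref{eq:demazure} give
\begin{equation}
\chi(f)=\langle z^\rho f\rangle,\qquad
\chi([\O_{X_w}]\,f)=(T_wf)(0)\qquad\text{for } f\in\A.
\label{eq:chi}
\end{equation}

For $u\leq w$, the {\it Richardson variety\/} is
$X^u_w=X_w\cap w_\circ X_{w_\circ u}$. It is irreducible and normal of dimension
$\ell(w)-\ell(u)$. Its structure sheaf has class
$[\O_{X_w}]\,[\O_{X_{w_\circ u}}]$, and $\L_\lambda$ has no higher cohomology on it
for dominant $\lambda$; see~\cite{BL,Br2}. Let
$$
\rho^u=\sum_{k\in J(uw_\circ)}\omega_{n-k}.
$$
This weight vanishes exactly when $u$ is $213$-avoiding.

\begin{theorem}
For $u\leq w$ and dominant $\lambda$, we have
$$
\dim H^0(X^u_w,\L_{\lambda+\rho^u+\rho_w})=
\sum_{u\leq u'\leq w'\leq w}N_{u'w_\circ,\,uw_\circ}\,N_{w',w}\,\H_{u',w'}(\lambda).
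$$
If $u$ is $213$-avoiding and $w$ is $312$-avoiding, then
$\dim H^0(X_w^u,\L_\lambda)=\H_{u,w}(\lambda)$.
\label{th:rich}
\end{theorem}

\begin{proof}
By~\eqref{eq:chi}, $\varphi_w(f)=\langle[\O_{X_w}]\,z^{\rho_w}f\rangle$. In view
of~\eqref{eq:pairing}, this means that
\begin{equation}
[\O_{X_w}]\,z^{\rho_w}=\sum_{w'\leq w}N_{w',w}\,\S_{w_\circ w'}(x).
\label{eq:class}
\end{equation}
Passing to orthogonal complements of flags induces the automorphism
$z_i\mapsto z_{n+1-i}^{-1}$ of $\A$. It sends $[\O_{X_v}]$ to
$[\O_{X_{w_\circ vw_\circ}}]$ and $L_k$ to $L_{n-k}$. It sends $x_i$ to
$-(z_{n+1-i}-1)$, and hence $\S_v(x)$ to $\S_{w_\circ vw_\circ}(z-1)$. Applying it
to~\eqref{eq:class} for the permutation $uw_\circ$, we obtain
$$
[\O_{X_{w_\circ u}}]\,z^{\rho^u}=\sum_{u'\geq u}N_{u'w_\circ,\,uw_\circ}\,\S_{u'}(z-1).
$$
Multiply this by~\eqref{eq:class} and by $z^\lambda$, and apply $\chi$.
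Equations~\eqref{eq:chi} and~\eqref{eq:H=pairing} give the first claim. The
second follows from Corollary~\ref{cor:312}.
\end{proof}

Let $\mu$ be a partition inside the $k\times(n-k)$ rectangle. Let $w(\mu)\in S_n$
consist of the numbers $\mu_k+1<\mu_{k-1}+2<\cdots<\mu_1+k$, followed by the
remaining numbers in decreasing order. This permutation first increases and then
decreases, so it avoids both $213$ and $312$.

\begin{corollary}
Let $\mu\subseteq\nu$ fit in the $k\times(n-k)$ rectangle, and let $d=|\nu/\mu|$.
Let $\Omega_{\nu/\mu}(t)$ be the number of plane partitions of shape $\nu/\mu$ with
entries in $\{1,\dots,t\}$. Then $d!\,\Omega_{\nu/\mu}(t)$ is the sum of the weights
of the saturated chains from $w(\mu)$ to $w(\nu)$. Here the weight of a chain is
the product over its steps $v\lessdot v\,t_{ab}$ of
$$
t+2p\ \text{ if } a\leq k<b,\qquad 1+2p\ \text{ otherwise.}
$$
\end{corollary}

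\begin{proof}
Put $u=w(\mu)$ and $w=w(\nu)$. Then $u\leq w$ and $\ell(w)-\ell(u)=d$. Consider
the projection of $\Fl_n$ to the Grassmannian of $k$-planes. Its fiber over $U$ is
$\Fl(U)\times\Fl(\C^n/U)$. For $U$ in the Schubert cell of $\nu$, the variety $X_w$
meets this fiber in $\{\mathrm{point}\}\times\Fl(\C^n/U)$. For $U$ in the opposite
cell of $\mu$, the variety $w_\circ X_{w_\circ u}$ meets it in
$\Fl(U)\times\{\mathrm{point}\}$. So $X_w^u$ maps birationally onto the Richardson
variety $Z$ of $\nu/\mu$ in the Grassmannian.

As $Z$ is normal, $H^0(X^u_w,\L_{(t-1)\omega_k})=H^0(Z,\O(t-1))$. This space has a
basis of standard monomials, indexed by the multichains
$\mu\subseteq\kappa_1\subseteq\cdots\subseteq\kappa_{t-1}\subseteq\nu$;
see~\cite{BL}. There are $\Omega_{\nu/\mu}(t)$ of these. Now apply
Theorem~\ref{th:rich} with $\lambda=(t-1)\omega_k$.
\end{proof}

This is a counterpart for skew shapes of the reduced word formula of~\cite{FK}.
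It gives a direct rule for the coefficients shown to be nonnegative
in~\cite{FMP}.

\begin{example}
For $\nu=(2,1)$, $\mu=\emptyset$, $k=2$, and $n=4$, there are six chains from $1243$
to $2431$. Their weights are $t^3,t^3,t^2,t^2,t^2,t$, and they add up to
$t(t+1)(2t+1)=3!\,\Omega_{(2,1)}(t)$.
\end{example}

\section{Subvarieties and other Lie types}
\label{sec:other}

Write $\K_Z$ for the dualizing sheaf of a variety $Z$. We use the following facts
about the flag manifold $G/B$ of an arbitrary complex semisimple group $G$;
see~\cite{Br1,Br2}. Schubert varieties have rational singularities, and
\begin{equation}
[\O_{X_w}]=\sum_{v\leq w}[\K_{X_v}\otimes\L_\rho].
\label{eq:OK}
\end{equation}
{\it Brion's theorem\/}~\cite{Br1} states that if $Z\subseteq G/B$ is a closed
irreducible subvariety with rational singularities and
$[\O_Z]=\sum c_w[\O_{X_w}]$, then $(-1)^{\dim Z-\ell(w)}c_w\geq0$. By duality,
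$[\K_Z]=\sum|c_w|\,[\K_{X_w}]$.

\begin{theorem}
Let $Z$ be a closed irreducible subvariety of $\Fl_{n_1}\times\cdots\times\Fl_{n_s}$
with rational singularities. Let $\lambda=(\lambda^1,\dots,\lambda^s)$, and let
$\rho$ be the sum of all fundamental weights of the product. Then
$\chi(Z,\K_Z\otimes\L_{\lambda+2\rho})$ is a nonnegative integer combination of the
products $\H_{v_1}(\lambda^1)\cdots\H_{v_s}(\lambda^s)$.
\label{th:sub}
\end{theorem}

\begin{proof}
By Brion's theorem we may assume that $Z$ is a Schubert variety. It is then a
product, so we may also assume that $s=1$ and $Z=X_w$.

The operators $\bar T_i=T_i-1=(1-x_i)A_i$ satisfy the braid relations, and
$T_w=\sum_{v\leq w}\bar T_v$. Put $\bar\varphi_w(f)=(\bar T_wf)(0)$.
Comparing~\eqref{eq:chi} with~\eqref{eq:OK}, and then using Theorem~\ref{th:gen},
we get
$$
\chi(X_w,\K_{X_w}\otimes\L_{\lambda+2\rho})=\bar\varphi_w(z^{\lambda+\rho})
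=\sum_v\bar\varphi_w(\S_v)\,\H_v(\lambda).
$$
It remains to see that $\bar\varphi_w(\S_v)\in\Z_{\geq0}$. This is equivalent to
Lascoux's theorem~\cite{La}; here is a proof.

The claim is clear for $w=\id$. Otherwise let $m$ be the largest number with
$w_m\neq m$, and let $w_a=m$. Then $w=w's_{m-1}\cdots s_a$ with $w'\in S_{m-1}$, and
$$
\bar T_{m-1}\cdots\bar T_a=(1-x_a)\cdots(1-x_{m-1})\,A_{m-1}\cdots A_a
=L_{m-1}^{-1}L_{a-1}\,A_{m-1}\cdots A_a.
$$
The factor $L_{m-1}^{-1}$ commutes with $\bar T_{w'}$ and has constant term $1$.
Therefore $\bar\varphi_w(f)=\bar\varphi_{w'}(L_{a-1}A_{m-1}\cdots A_af)$. We conclude
by~\eqref{eq:pieri} and induction.
\end{proof}

For a general group $G$ of rank $r$, write a weight as
$\lambda=Y_1\omega_1+\cdots+Y_r\omega_r$.

\begin{corollary}
There is an absolute constant $c$ with the following property. For every
semisimple simply-connected group $G$ and every element $w$ of its Weyl group, the
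polynomial $\dim V_{\lambda+c\rho,\,w}$ has nonnegative coefficients in
$Y_1,\dots,Y_r$. In types $A$, $B$, $C$, and $D$ one can take $c=1$, $7$, $3$, and
$11$, respectively.
\end{corollary}

\begin{proof}
Dimensions are multiplicative over simple factors, so let $G$ be simple. Type $A$
is covered by Corollary~\ref{cor:pos}.

Suppose that $G/B$ is embedded in a product of type $A$ flag manifolds in such a
way that each $\omega_i$ has a positive multiple which is the restriction of a
fundamental weight of the product. Let $\sigma$ be the restriction of the sum of
all fundamental weights of the product. By~\eqref{eq:OK},
$$
\dim V_{\lambda+2\sigma-\rho,\,w}
=\sum_{v\leq w}\chi(X_v,\K_{X_v}\otimes\L_{\lambda+2\sigma}).
$$
On a sublattice of finite index, $\lambda$ is the restriction of a weight whose
fundamental coordinates are nonnegative multiples of the $Y_i$. So, by
Theorem~\ref{th:sub}, this polynomial has nonnegative coefficients. Hence any
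integer $c$ for which $c\rho-(2\sigma-\rho)$ is dominant will do.

In the classical types we complete an isotropic flag by orthogonal complements.
In type $C_r$, this embeds $G/B$ in $\Fl_{2r}$, with $\sigma=2\rho-\omega_r$. In type
$B_r$, it embeds $G/B$ in $\Fl_{2r+1}$, with $\sigma=2\rho+2\omega_r$. In type $D_r$,
the two families of maximal isotropic subspaces give an embedding in
$\Fl_{2r}\times\Fl_{2r}$, with $\sigma=4\rho+2\omega_{r-1}+2\omega_r$. These yield
$c=3$, $7$, and $11$.

For each of the five exceptional groups, choose a $B$-stable complete flag in
each fundamental representation. This embeds $G/B$ in the product of the flag
manifolds of these representations, and gives some finite value of $c$.
\end{proof}

\end{document}
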